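# Cluster update with logarithmic relaxation time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a cluster update for the Potts model of image segmentation with couplings of either sign and global inhibition. Like the energy-sharing update of von Ferber and Wörgötter, it spends only part of the energy on forming clusters. It then erases or creates whole networks of cluster boundaries in single moves. For pictures of $N$ pixels whose objects satisfy a stability condition, we prove that at low temperature it reaches equilibrium from any start in $O(\log N)$ sweeps of linear cost. For one such picture we prove that the energy-sharing update, the Swendsen–Wang update and local updates all need $e^{c\sqrt N}$ sweeps. The earlier empirical acceleration by a factor of ten is thus replaced by a proven factor that is exponential in the width of the picture.

---

Dividing a picture into objects can be posed as a problem of statistical mechanics. In superparamagnetic clustering [1] each pixel carries a Potts spin, similar neighbors attract, and the objects are read off from equilibrium configurations. The usefulness of the method depends on how quickly these configurations can be produced.

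Von Ferber and Wörgötter [2] added a global inhibition that pushes different objects toward different labels. They also modified the Swendsen–Wang (SW) update [3] by sharing the energy between forming and recoloring the clusters. In their simulations this energy-sharing cluster update (ECU) relaxed about ten times faster than SW. We know of no rapid mixing theorem for a cluster update of the inhibited model at low temperature.

Our contribution has two parts.

(1) We replace the recoloring of single clusters by a move on a connected network of cluster boundaries, which carries along everything the network encloses. This gives logarithmic mixing time (Theorem 1).

(2) We show that the earlier updates cannot achieve this (Theorem 2). Inhibition stabilizes spurious domain walls against SW, and small enclosed clusters pin the large clusters of ECU.

The picture is a square $\Lambda$ of $N=L^2$ unit pixels with spins $\sigma_x\in\mathbb Z_q$. The Hamiltonian of [2] is
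$$H=-\sum_{\langle x,y\rangle}J_{xy}\,\delta_{\sigma_x\sigma_y}+I,\qquad I=\frac{\kappa}{N}\sum_a n_a^2, \tag{1}$$
where $n_a$ counts the pixels of color $a$. There $J_{xy}=1-\Delta_{xy}/\overline\Delta$, with $\Delta_{xy}$ the gray value difference and $\overline\Delta$ its mean. We allow any couplings $J_{xy}\le1$. The equilibrium law is $\pi\propto e^{-\beta H}$. A bond is *satisfied* if its two spins agree and *broken* otherwise.

We identify each bond with the side common to its two pixels. Sets of sides are connected through shared endpoints. For $S\subset\Lambda$, let $\partial S$ be its set of boundary sides, including those on the edge of the picture. Then $|S|\le L|\partial S|/4$, and recoloring $S$ changes $I$ by at most $2\kappa|S|$.

The update uses a provisional division of $\Lambda$ into connected *objects* $O_1,\dots,O_k$, with $k\le q$. The default choice is the components of the positive bonds, but any division gives a valid update. A bond within one object is *internal*. The *skeleton* is $\bigcup_i\partial O_i$. A set $S\subset O_i$ *holds* the sides in $\partial S\cap\partial O_i$, and it is *light* if it holds at most half of $\partial O_i$.

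A sweep has the following steps.

- **(1a)** Freeze each satisfied internal bond $e$ with probability $1-e^{-\beta\alpha J_e^+}$, where $J_e^+=\max(J_e,0)$. The frozen bonds define the clusters. Given these bonds, the spins are constant on clusters and have weight $e^{-\beta\tilde H}$. Here $\tilde H$ is (1) with $J_e-\alpha J_e^+$ on the internal bonds [4,5].

- **(1b)** In each object choose as *main cluster* one that holds the most sides, with ties broken by a fixed rule. Let $K$ be the union of the boundaries of all other clusters. Its connected components are the *nets*. Deleting the bonds of a net $\Gamma$ cuts the objects into parts. The parts that contain no main cluster are the *cells* of $\Gamma$.

  A net is *inner* if it neither touches nor surrounds any part of the skeleton. Otherwise it is a *border* net. By Lemma 1 below,
$$\sigma=c_i+\sum_\Gamma s_\Gamma\quad\text{on }O_i, \tag{2}$$
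where $c_i$ is the color of the main cluster, and $s_\Gamma$ is constant on each cell of $\Gamma$ and zero elsewhere.

- **(2)** Update groups of variables in (2) as follows. Suppose a group has $Q$ states, one of which is designated the *base*. If the present state is the base, draw a candidate $\tau$ uniformly from the other states. Otherwise let $\tau$ be the present state. Put $w=e^{-\beta[\tilde H(\tau)-\tilde H(\mathrm{base})]}$. Go to $\tau$ with probability
$$\frac{(Q-1)w}{1+(Q-1)w}, \tag{3}$$
and go to the base otherwise.

An *ordinary sweep* applies (3) to each $s_\Gamma$, with base $s_\Gamma=0$. The nets are taken in increasing order of total cell area, with ties broken by position. Border nets are skipped if $K$ contains a closed curve of the skeleton.

An *opening sweep* treats the inner nets in the same way. It then applies (3) once to all $c_i$ and all border $s_\Gamma$ jointly, with base $c_i=i$, $s_\Gamma=0$. Finally it permutes the colors uniformly at random. A *cycle* is one opening sweep followed by $4\ell$ ordinary sweeps, where $\ell=\lceil\ln N\rceil$.

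Relative to the weight of the base, the flow between the base and $\tau$ is $w/[1+(Q-1)w]$ in both directions. So each move satisfies detailed balance, and each sweep preserves $\pi$.

**Lemma 1.** (a) The configurations constant on clusters are exactly those of the form (2). The function $s_\Gamma$ is determined by the jumps of $\sigma$ across the internal bonds of $\Gamma$.

(b) If $\Gamma$ is inner, or if $K$ contains no closed curve of the skeleton, then $\Gamma$ is the union of the boundaries of its cells.

*Proof.* (a) Extend $\sigma-c_i$ from $O_i$ to the plane by zero. All its jumps lie in $K$, and the jumps around any one vertex belong to a single net. Hence the jumps on $\Gamma$ are those of a function that is constant on the faces of $\Gamma$. Restrict this function to $O_i$ and normalize it to vanish on the main cluster. This defines $s_\Gamma$. Equation (2) and uniqueness follow because $O_i$ is connected. The converse holds because nets contain no frozen bonds.

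(b) Apply (a) to the indicator of a non-main cluster. It follows that each pixel of that cluster lies in some cell, and that each internal bond of a net bounds a cell of that net. This settles inner nets.

In the other case let $U$ be a cell of $\Gamma$, so that $\partial U\subset K$. Each component of $\partial U$ contains a closed curve and hence an internal bond. Therefore $\partial U\subset\Gamma$. A skeleton side in $K$ bounds a non-main cluster, hence a cell, and so belongs to the net of that cell. ∎

The cells of nets that are updated singly are thus bounded faces of disjoint connected plane graphs, so they are nested or disjoint. Color counts can be passed outward and the accumulated shifts inward. A sweep therefore takes $O(qN)$ arithmetic operations.

We now state the performance guarantees. Write $J(S,T)$ for the sum of the couplings between $S$ and $T$. For $0<\eta,\zeta\le1$, call the divided picture *$(\eta,\zeta)$-stable* if $0\le\kappa\le\eta/(4L)$ and there are numbers $J'_e\ge J_e$ on the bonds between objects such that:

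- **(S1)** The skeleton has at most $L/\zeta$ sides, and each closed curve in it has at least $\zeta L$ sides.
- **(S2)** Every light $S\subset O_i$ satisfies $J(S,O_i\setminus S)\ge\eta|\partial S|+2|J'|(S,\Lambda\setminus O_i)$.
- **(S3)** For $i\ne j$, $\;2\kappa|O_i||O_j|/N-J'(O_i,O_j)\ge\zeta L$.

Condition (S2) says that cutting an object costs energy, and (S3) says the same of giving two objects one label. Objects may have holes and contain some negative bonds. Bonds between objects may be arbitrarily negative or weakly positive.

For example, suppose the bonds between objects are nonpositive and the internal ones are at least $J_0>0$. A rectangular object of aspect ratio $r\ge 1$ then satisfies (S2) with $J'=0$ and $\eta=J_0/(2+r)$. To see this, let a light set $S$ have $n$ internal boundary bonds. If $n$ is less than the shorter side, some row and some column are uncut. All uncut rows and columns then lie outside $S$, so $S$ holds at most $2n$ sides. Otherwise $S$ holds at most $(1+r)n$ sides.

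**Theorem 1.** *Fix $q\ge2$, $\eta$, $\zeta$ and $0<\alpha\le\eta/8$. There is $\beta_0$ such that the following holds for each $\beta\ge\beta_0$ and all sufficiently large $L$. For every $(\eta,\zeta)$-stable picture and every start, the law after $j$ cycles is within total variation distance $4^{-j}$ of $\pi$.*

For the comparison we recall ECU [2]. It first freezes the satisfied positive bonds with probability $1-e^{-\beta\alpha_1J}$. An *island* is a resulting cluster that borders only one other cluster. The satisfied positive bonds around islands are then frozen with probability $1-e^{-\beta\alpha_2J}$. Finally, the clusters are recolored one at a time, in detailed balance with the remaining energy. We allow polynomially many such moves per sweep. The choice $\alpha_1=1$ gives SW, and $\alpha_1=0$ gives local updates.

Our test picture has $L$ even and two uniform halves of different gray value. The rule of [2] gives $J=1$ within the halves and $J=3-2L$ between them. Take $\kappa=\kappa_0/L$ with $0<\kappa_0\le1/16$. This picture is $(1/4,\kappa_0/2)$-stable, so Theorem 1 applies to it.

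**Theorem 2.** *Fix $q\ge3$, $\kappa_0$, and $\alpha_1,\alpha_2\ge0$ with $\alpha_1+\alpha_2\le1$. For each sufficiently large $\beta$ and all sufficiently large even $L$, ECU needs at least $e^{\beta\kappa_0L/200}$ sweeps from its worst start to come within distance $1/4$ of $\pi$ on this picture. For $\alpha_1=1$ this holds for every recoloring rule that preserves the conditional law of the spins given the frozen bonds.*

We prove Theorem 1 first. There are at most $4N$ sides. Each touches at most six others, so at most $17^n$ connected sets of $n$ sides contain a given side. Put
$$z=qe^{-\beta\alpha\eta/2},\qquad \varepsilon=2\sqrt z,\qquad \xi=2\varepsilon^{\eta/2},\qquad \delta=\eta\zeta/8 .$$
The first three are as small as we wish for large $\beta$. Let $H'$ be $\tilde H$ with $J'$ on the bonds between objects.

**Lemma 2.** Let $\tau=\tau'+s$. Suppose that the sets $\{x\in O_i:s(x)=a\}$ with $a\ne0$ are light, and let $P$ be the sum of their boundary lengths. If every internal bond across which $s$ jumps is satisfied in $\tau'$, then $H'(\tau)-H'(\tau')\ge\eta P/4$.

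*Proof.* Let $B$ be the set of these bonds, so that $|B|\le P$. They become broken, and no other internal bond changes. Their total coupling is half the sum of $J(S,O_i\setminus S)$ over all level sets $S$ of $s$. The level $s=0$ contributes a nonnegative term, since it or its complement is light. By (S2), the total exceeds $\eta P/2$ by enough to pay for all changes between objects. Subtracting the shares $\alpha J_e^+$ costs at most $\alpha|B|\le\eta P/8$. The inhibition changes by at most $\kappa LP/2\le\eta P/8$. ∎

Let $F$ be the union of the border nets. Call an ordinary sweep *good* if $|F|<\zeta L/2$ and the $c_i$ are distinct. In a good sweep no net is skipped. Moreover, each main cluster holds more than half of $\partial O_i$, so every union of cells within an object is light.

For a set $G$ of sides, let $J^+(G)$ be the sum of $J_e^+$ over its internal bonds.

**Lemma 3.** The inequality
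$$J^+(G)\ge\eta|G|/2 \tag{4}$$
holds for every inner net, for every net of a good sweep, and for $G=F$. At most $2^{1+L/\zeta}100^n$ sets of $n$ sides can occur as $F$.

*Proof.* For nets, sum (S2) over the cells and use Lemma 1(b). Each bond is counted at most twice.

For $F$, cut the objects along $F$. The inner $s_\Gamma$ vanish on pixels adjacent to the skeleton. By (2), all such pixels in one part have equal colors in every allowed configuration, so they lie in one cluster. The parts without a main cluster are therefore light. Their boundaries cover $F$, and summing (S2) over them gives (4).

For the count we bound $\sum_F100^{-|F|}$. Distinct nets that touch the skeleton use distinct skeleton vertices. There are at most $L/\zeta$ such vertices, and each contributes a factor of at most $1+4\sum_{n\ge1}0.17^n<2$. Any other border net surrounds a closed curve of the skeleton, so it has at least $\sqrt{\zeta L}/2$ sides. For large $L$ these nets together contribute a factor of at most $2$. ∎

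*Defects are sparse after one sweep.* Say that a net *survives* if its move ends with $s_\Gamma\ne0$. Let $\Gamma$ be an inner net or a net of a good sweep, and let $B$ be its set of broken internal bonds at the start of the sweep. Other moves do not alter $B$.

In the base state no bond of $\Gamma$ between objects is satisfied. So the energy difference in $\tilde H$ is at least that in $H'$. Also $Q\le q^{|\Gamma|}$. By (3) and Lemma 2, $\Gamma$ survives with conditional probability at most $q^{|\Gamma|}e^{-\beta\alpha J^+(B)}$. This bound is trivial if $B$ is empty.

For $\Gamma$ to be a net at all, its other internal bonds must stay unfrozen. This has probability $e^{-\beta\alpha J^+(\Gamma\setminus B)}$. By (4), for disjoint $\Gamma_1,\dots,\Gamma_n$ and from any starting configuration,
$$\Pr(\text{good sweep, all }\Gamma_j\text{ are surviving nets})\le z^{\sum_j|\Gamma_j|}. \tag{5}$$
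For inner nets, goodness is not needed.

The set $D$ of broken internal bonds after the sweep lies in the surviving nets. Summing (5) over the families that cover a set $G$ gives
$$\Pr(\text{good},\,G\subset D)\le z^{|G|/2}\Big(1+\sum_{n\ge1}(17\sqrt z)^n\Big)^{|G|}\le\varepsilon^{|G|}. \tag{6}$$

Now let $G$ satisfy (4). Since $e^{-\beta\alpha}\le\varepsilon$, its internal bonds are all unfrozen in the next sweep with probability at most $\varepsilon^{\eta|G|/2-|G\cap D|}$. Summing over the possible sets $G\cap D$ with (6), we obtain
$$\Pr(\text{sweep }t\text{ good},\ G\text{ unfrozen in sweep }t+1\mid\text{history before sweep }t)\le\xi^{|G|}. \tag{7}$$

*The opening sweep.* Let $Z$ be the union of the cells of the surviving inner nets. By (5), $\mathbb E|Z|\le4N\sum_n n^2(17z)^n$. So for large $\beta$, $|Z|\le\delta N/16$ with probability at least $0.95$. Assume this.

For a state $\tau$ of the joint move, let $r$ be (2) with the inner terms omitted. Let $c_i^*$ be a color of $r$ that holds the most sides of $O_i$. Let $\tau^*$ be the state with labels $c_i^*$ and all border $s_\Gamma=0$.

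Lemma 2 applies to $\tau=\tau^*+(r-c^*)$; write $P(\tau)$ for the corresponding $P$. Outside $Z$, both $\tau^*$ and the base are constant on each object, so (S3) compares their energies up to an error $4\kappa|Z|$. Finally $\tilde H\ge H'$, with equality at the base. Together these give
$$\tilde H(\tau)-\tilde H(\mathrm{base})\ge\tfrac14\eta P(\tau)+\zeta L\,\mathbf 1\{c_i^*\text{ not distinct}\}-4\kappa|Z|. \tag{8}$$

Call $\tau$ *bad* if $P(\tau)\ge\delta L$ or the $c_i^*$ are not distinct. For bad $\tau$ the right side of (8) is at least $\alpha P(\tau)+\eta\delta L/16$.

Let $B$ be the set of initially broken internal bonds of $F$. Either $B$ is empty, or the candidate is the present state and $|B|\le P(\tau)$. Hence the move ends in a bad state with probability at most
$$q^{k+|F|}\,e^{-\beta\alpha J^+(B)-\beta\eta\delta L/16}.$$
Multiply by the probability $e^{-\beta\alpha J^+(F\setminus B)}$ that the other internal bonds of $F$ stay unfrozen, and sum over $F$ using Lemma 3. The result is at most
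$$q^k\,2^{1+L/\zeta}\,e^{-\beta\eta\delta L/16}\sum_{n\ge0}(100z)^n=o(1).$$

The opening therefore succeeds with probability $0.95-o(1)$, in the following sense. The objects have distinct majority colors along their boundaries. Moreover, $D$ consists of a set obeying (6) and at most $\delta L$ further bonds.

*The ordinary sweeps are good.* The extra bonds multiply (7) by at most $\varepsilon^{-\delta L}$. After a successful opening or a good sweep, the probability that $|F|\ge\zeta L/2$ is therefore at most
$$2^{1+L/\zeta}\sum_{n\ge\zeta L/2}(200\,\varepsilon^{\eta/4})^n\le e^{-L}.$$
If $|F|<\zeta L/2$, each main cluster holds more than half of the boundary of its object. It thus carries the majority color, and it keeps that color. So all $4\ell$ ordinary sweeps are good, with unchanged labels $c_i$, except with probability $o(1)$.

*Coupling.* Run two copies $X,Y$ from arbitrary starts. Perform their opening sweeps independently, but couple the final permutations so that the labels agree when both openings succeed. Afterwards use the same freezing coins. For a net common to both copies, use the same random candidate and the same uniform variable in (3). Number the ordinary sweeps $1,\dots,4\ell$.

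A *trail* is a sequence of $\ell$ nets from consecutive sweeps $t\ge2$, each taken from either copy, in which successive nets share a bond. Sort its nets by copy and by the parity of $t$. One of the four classes has at least a quarter of the total size. By (7), a given trail occurs during good sweeps with probability at most $\xi^{(\text{total size})/4}$.

For each net of size $n$ there are at most $2n\,17^n\le34^n$ choices of copy, shape and linking bond. A trail therefore exists with probability at most
$$16\ell N\Big(\sum_{n\ge1}(34\,\xi^{1/4})^n\Big)^{\ell}=o(1).$$
Similarly, with probability $1-o(1)$ no net in a sweep $t\ge2$ has more than $\ell$ sides. We stop the coupling as soon as an opening fails, a sweep is not good, or a trail or such a large net appears.

Call an internal bond *discordant* if the jumps of $X$ and $Y$ across it differ. A *mismatch* occurs when a common net with equal $s_\Gamma$ has different outcomes in the two copies. A net is *tainted* if it contains a discordant bond at the start of its sweep or suffers a mismatch.

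Suppose a net $\Gamma$ of $X$ contains no discordant bond. Its internal bonds are then unfrozen in $Y$ too, so its cells are unions of clusters of $Y$. Being light, they contain no main cluster. Hence $\Gamma$ lies in a net $\Gamma'$ of $Y$ whose cells cover those of $\Gamma$. If $\Gamma'$ has no discordant bond either, symmetry gives $\Gamma'=\Gamma$, with the same cells and the same $s_\Gamma$.

By (2), two conclusions follow. A bond that is discordant at the end of a sweep lies in a tainted net. A pixel at which the copies differ, at any moment, lies in a cell of a tainted net.

For $t>\ell$, follow tainted nets backward from sweep $t$. As there is no trail, we meet a mismatch in sweeps $t-\ell+1,\dots,t$. Let $W_t$ be the number of mismatches in these sweeps. Every pixel that differs during sweep $t$ is within distance $O(\ell^2)$ of one of them. So there are $O(\ell^4W_t)$ such pixels, and $O(\ell^4W_t)$ nets have one in a cell.

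Mismatches are caused only by the inhibition, since the bond energies of a common net depend only on $s_\Gamma$ and the labels. The cells have total area at most $\ell^2$. The two values of $\tilde H(\tau)-\tilde H(\mathrm{base})$ thus differ by at most $4\kappa\ell^2$. If the copies agree on the cells and differ at $h$ other pixels, expanding the square in $I$ improves this to $4\kappa\ell^2h/N$. The probability (3) is $\beta/4$-Lipschitz in the energy difference.

Let $\mu_t$ be the expected number of mismatches in sweep $t$ before stopping. Summing over the at most $4N$ nets gives
$$\mu_t\le C\beta\kappa\ell^6\sum_{t-\ell<u\le t}\mu_u\qquad(t>\ell),$$
with an absolute constant $C$. Since $\kappa\le N^{-1/2}$, for large $N$ this implies $\mu_t\le N^{-2/5}\max_{t-\ell<u<t}\mu_u$. Starting from $\mu_t\le4N$, we get $\mu_t\le4N^{-1/5}$ for $t>3\ell$.

With probability $1-o(1)$ there is thus no mismatch in the last $\ell$ sweeps, and then $X=Y$ unless the coupling has stopped. The total failure probability is at most $0.1+o(1)<1/4$. Repeating the coupling in each cycle proves Theorem 1. ∎

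We turn to Theorem 2. Put $M=\sum_a(n_a/N)^2$, so that $I=\kappa_0LM$, and let $A=\{M\le0.4\}$. We show that $A$ is unlikely but very hard to leave.

Let $\Pr_0$ describe two independent ferromagnetic halves without inhibition. Then $\pi=g\Pr_0/\mathcal Z$, where $\mathcal Z$ normalizes and $g\le e^{-\beta\kappa_0LM}$. Equality holds when no bond between the halves is satisfied. The same relation holds with the frozen bonds included.

We use two standard facts about the SW bonds under $\Pr_0$ [5,6]. Given these bonds, the clusters have independent uniform colors. Given the other bonds, a bond is unfrozen with probability between $e^{-\beta}$ and $qe^{-\beta}$. Independent thinning of the SW bonds gives the first-stage bonds of ECU. A given set $G$ is therefore unfrozen in that stage with probability at most $[(q+1)e^{-\alpha_1\beta}]^{|G|}$.

**Lemma 4.** Divide $\Lambda$ into rectangles with sides at least $L/2$. Let a random set of bonds within them contain each given set $G$ with probability at most $p^{|G|}$, where $p>0$ is sufficiently small. For $0<\rho\le1/2$ put
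$$\Phi_\rho=\sum_\gamma|\gamma|\min(|\gamma|,\rho L),$$
summed over the components $\gamma$ of the random set in each rectangle. Then for large $L$,
$$\Pr(\Phi_\rho\ge uN)\le e^{L/\rho}(40p)^{uL/\rho}.$$

*Proof.* Write $f_\gamma$ for the summand and put $\lambda=\ln(1/40p)/(\rho L)$. Expanding the product over components gives
$$\ln\mathbb E\,e^{\lambda\Phi_\rho}\le\sum_\gamma p^{|\gamma|}(e^{\lambda f_\gamma}-1)\le4N\lambda\Big[\sum_{n\ge1}n^2(17\sqrt p)^n+\sum_{n>\rho L/2}n^2(17/40)^n\Big],$$
where the first sum is over all connected sets. The right side is at most $L/\rho$. Markov's inequality finishes the proof. ∎

A component with $|\gamma|<L/2$ leaves some row and some column of its rectangle uncut. The uncut rows and columns form a connected set that misses at most $|\gamma|^2/4$ pixels. We say that these pixels are *cut off*. Two pixels separated by the random set are separated by one of its components, because minimal cuts of a rectangle are connected.

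Apply this to the unfrozen SW bonds in the two halves. If $\Phi_{1/2}<N/4$, two clusters cover more than $15N/16$ pixels, and so $M>2(15/32)^2>0.43$. Thus $M\le0.43$ forces the event $E=\{\Phi_{1/2}\ge N/4\}$. By Lemma 4,
$$\Pr\nolimits_0(E)\le b:=e^{2L}(40q)^{L/2}e^{-\beta L/2}. \tag{9}$$

*The weight of $A$.* Require that the $L/2$ bonds dividing the left half into two squares be unfrozen. Require also that the remaining bonds along the two pixel columns next to the middle line be frozen. This has probability at least $e^{-\beta L/2}2^{-2L}$.

Given this event, apply Lemma 4 to the three rectangles with $u=1/50$ and $\rho=1/2$. With probability at least $1/2$, three clusters contain those columns and all but $N/200$ pixels. Give them three fixed distinct colors. Then no bond between the halves is satisfied, and $M\le3/8+1/100$. Hence
$$\mathcal Z\,\pi(A)\ge e^{-\beta L/2-0.385\beta\kappa_0L-2L}. \tag{10}$$
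The same construction without the dividing wall gives $\mathcal Z\ge e^{-\beta\kappa_0L-2L}$. With (9), this shows that $\pi(A)\le b/\mathcal Z=o(1)$.

*Leaving $A$.* Start the update in equilibrium, so that the joint law of spins and bonds is the same after every move.

For $\alpha_1=1$, a transition out of $A$ requires $E$ and ends with $M>0.4$. Its probability is therefore at most
$$b\,e^{-0.4\beta\kappa_0L}/\mathcal Z. \tag{11}$$
For $\alpha_1<1$, a move that leaves $A$ by recoloring fewer than $N/100$ pixels ends with $0.4<M\le0.42$. So (11) bounds its probability as well. This covers $\alpha_1=0$.

It remains to treat larger clusters when $0<\alpha_1<1$. We claim that for some $\theta=\theta(\alpha_1)>0$, the first-stage clusters have two properties, except with $\Pr_0$-probability $2e^{-3\beta L}$.

*First, the clusters with fewer than $\theta N$ pixels cover fewer than $N/100$ pixels.* Take $u=1/200$ and $\rho=\alpha_1/800$. By Lemma 4, $\Phi_\rho<uN$ except with probability $e^{-3\beta L}$.

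In that case the components shorter than $\rho L$ cut off a set $V$ of at most $N/800$ pixels. The longer components have at most $uL/\rho$ bonds in total. They divide the halves into pieces $U$, and each $U\setminus V$ lies in one cluster. The pieces with $|U|\le2\theta N$ have total area at most
$$\sqrt{2\theta}\,\frac L4\sum_U|\partial U|\le\sqrt{2\theta}\,\frac L4\Big(\frac{2uL}\rho+6L\Big)\le\frac N{200}$$
for small $\theta$. In a larger piece, $|U\setminus V|<\theta N$ implies $|U\setminus V|\le|U\cap V|$. So the small clusters cover at most $N/200+2|V|<N/100$ pixels.

*Second, each larger cluster is pinned,* in the sense we now define. Pack the halves with $3\times4$ tiles. A tile is *framed* if the ten bonds joining its outer pixels in a ring are frozen. It is *active* if, in addition, the seven bonds at its two inner pixels are unfrozen. A cluster is *pinned* if its own color is strictly the most frequent one among the left inner pixels of the active tiles whose frames it contains.

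For large $\beta$, fewer than $\theta N/100$ tiles are unframed, except with probability $2^N[10(q+1)e^{-\alpha_1\beta}]^{\theta N/100}\le e^{-N}$. Every cluster of at least $\theta N$ pixels then contains at least $\theta N/20$ frames.

Condition on everything except the inner spins and inner bonds of the framed tiles. This fixes which frames share a cluster and makes the tiles independent. Each tile is active with a fixed positive probability. Put $v=e^{(1-\alpha_1)\beta}>1$. In an active tile, the left pixel prefers the color of the frame to any other given color by the ratio
$$\frac{v^3(v^4+q-1)}{v^3+v+q-2}>1 .$$
By Hoeffding's inequality and a union bound, all these clusters are pinned except with probability $e^{-cN}$, for some $c>0$. This proves the claim.

The inner pixels of an active tile remain singleton clusters after the island step, since neither they nor the surrounding cluster is an island. By the first property, a final cluster of at least $N/100$ pixels contains a first-stage cluster of at least $\theta N$ pixels. Recoloring the final cluster leaves the inner pixels of the active tiles unchanged. So that first-stage cluster cannot be pinned both before and after the move. Such a move therefore has probability at most $4e^{-3\beta L}/\mathcal Z$.

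Add this to (11), sum over the moves of a sweep, and divide by $\pi(A)$ using (10). For large $\beta$ and $L$ the result is at most $e^{-\beta\kappa_0L/100}$. Started from $\pi(\cdot\mid A)$, the chain thus stays in $A$ for $e^{\beta\kappa_0L/200}$ sweeps with probability $1-o(1)$. Since $\pi(A)=o(1)$, this proves Theorem 2. ∎

The restriction $\kappa=O(1/L)$ is forced by the model. In the test picture, splitting one half into two colors costs $L/2$ and gains $\kappa N/8$. For $\kappa>4/L$ the correct segmentation is therefore not a ground state. Theorem 1 reaches this threshold up to a constant factor.

The results have limits. They are asymptotic, concern worst-case starts, and need a large $\beta$ that we have not optimized. Theorem 1 requires a stable provisional division, and we do not address finding one when the positive bonds fail to reveal it. The theorem does not cover the test picture of [2], which has a line one pixel wide and $\kappa=0.2$. We compare updates for one and the same Hamiltonian, whereas the SW reference in [2] had no inhibition. We report no simulations.

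Several ingredients have earlier sources. Energy sharing fits the frameworks of Niedermayer [7] and of Kandel and Domany [4], and is known in statistics as Higdon's partial decoupling [8]. Barbu and Zhu [9] developed related moves for segmentation, and Gaudron [10] studied convergence rates of SW in that setting. Our net move extends the island step of [2] and has the form of Barker's rule [11]. Erasing whole contours, and tracing their ancestors backward in time, are ideas of Fernández, Ferrari and Garcia [12]; see also the polymer dynamics of [13]. Those constructions treat contours that interact by exclusion. Here the freezing step proposes all contours at once, and the inhibition couples them at every distance.

The rigorous low-temperature bounds for SW that we know concern ferromagnets [14–17]. For example, [15] gives $O(N\log N)$ sweeps on the square for uniform couplings without inhibition. Recent bounds within a phase [18] use chosen starts on random graphs. The known exponential lower bound on the lattice [19] arises at a first-order transition, while the bottleneck in Theorem 2 lies deep in the ordered phase.

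In summary, energy sharing combined with moves on whole nets samples the inhibited Potts model of a stable picture in $O(qN\log N)$ operations from any start. On a picture of two rectangles, this is faster than both SW and the original energy-sharing update by a factor exponential in $\sqrt N$.
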